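\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{restated}{Theorem \ref{thm:twoscale} (restated)}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Gap Amplification for Small-Set Expansion\\ without a Gap in Set Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Small-Set Expansion Hypothesis follows from the NP-hardness of distinguishing expansion $\eps$ from expansion $\omega(\sqrt\eps)$ among sets of volume at most $\delta$. The amplification theorem of Raghavendra and Schramm, and the sharper random walk bounds of Kwok and Lau, need expansion for sets a constant factor larger than the planted set. We remove this requirement and in fact reverse it. Expansion $\omega(\sqrt\eps)$ is needed only for sets an arbitrary constant factor \emph{smaller} than the planted set, and near the planted volume a gap of $1+\gamma$ in expansion and volume suffices. The main step is an algorithm based on semidefinite programming: every non-expanding set is either approximately recovered by it, or contains much smaller sets that a random walk rarely leaves. The reduction is deterministic and does not increase the number of vertices.
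\end{abstract}

\section{Introduction}

Let $G$ be a weighted graph whose degrees sum to $1$. For a set of vertices $S$, write $\vol(S)$ for the sum of its degrees and $\partial(S)$ for the weight of the edges leaving it. The expansion of $S$ and the expansion profile of $G$ are
\[
\phi(S)=\frac{\partial(S)}{\vol(S)},\qquad
\phi_G(\delta)=\min_{0<\vol(S)\le\delta}\phi(S).
\]
Small-set expansion is the task of estimating $\phi_G(\delta)$ for a small constant $\delta$. We use the gap version studied by Raghavendra and Schramm \cite{RS14}.

\begin{defin}\label{def:sse}
An instance of $SSE_\delta(1-\eps,1-f)$ is a graph $G$, and the two cases to be told apart are:
\begin{itemize}
\item (Yes) Some set $S$ has $\vol(S)\in[\delta/2,\delta]$ and $\phi(S)\le\eps$.
\item (No) $\phi_G(\delta)\ge f$.
\end{itemize}
\end{defin}

In this notation, the hypothesis of Raghavendra and Steurer \cite{RS10} reads as follows.

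\begin{hypothesis}[Small-Set Expansion Hypothesis]\label{hyp:sse}
For every $\eta\in(0,1/2)$, the problem $SSE_\delta(1-\eta,\eta)$ is NP-hard for some $\delta>0$.
\end{hypothesis}

The hypothesis implies the Unique Games Conjecture \cite{RS10} and strong inapproximability results for Balanced Separator and Minimum Linear Arrangement \cite{RST12}. Recent preprints announce proofs of the Unique Games Conjecture and of constant-factor hardness for uniform sparsest cut \cite{Ope26a,Ope26b}. We do not use them, and to our knowledge Hypothesis~\ref{hyp:sse} remains open.

A gap amplification theorem derives the hypothesis from a weaker hardness statement. Raghavendra and Schramm \cite{RS14} obtained one by replacing $G$ with the graph $G^t$ of $t$-step lazy random walks. They showed that hardness of expansion $\eps$ versus $f(\eps)=\omega(\sqrt\eps)$ implies hardness of $\eta$ versus $1/2$. As they point out, their reduction does not start from Definition~\ref{def:sse}. It starts from a variant $SSE'$ whose No case is strengthened to $\phi_G(8\delta)\ge f$. Kwok and Lau \cite{KL14} then proved the tight bound $\phi_{G^t}(\delta/2)=\Omega(\min(\sqrt t\,\phi_G(\delta),1))$, and Chan, Kwok and Lau \cite{CKL17} extended it to non-lazy walks, with $\delta/4$ in place of $\delta/2$. These bounds still lose a constant factor in volume. No analysis of the map $G\mapsto G^t$ can avoid such a loss (Appendix~\ref{app:walks}), since a No instance may have connected components that are barely larger than $\delta$.

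Our first result removes the discrepancy in set sizes and reaches the full hypothesis.

\begin{thm}\label{thm:main}
Let $f:(0,1)\to(0,1)$ satisfy $\limsup_{\eps\to0}f(\eps)/\sqrt\eps=\infty$. Suppose that for every sufficiently small $\eps>0$ there is $\delta>0$ such that $SSE_\delta(1-\eps,1-f(\eps))$ is NP-hard. Then the Small-Set Expansion Hypothesis holds.
\end{thm}

Every No instance of $SSE'$ is a No instance of $SSE$, so Theorem~\ref{thm:main} contains the amplification theorem of \cite{RS14}. It is a special case of the next theorem, which asks for large expansion only from sets much smaller than the planted one.

\begin{thm}\label{thm:twoscale}
There is an absolute constant $C$ with the following property. Let $\eps,f,\delta\in(0,1)$, $\gamma,\eta\in(0,1/2)$ and $M\ge1$ be constants such that
\begin{equation}\label{eq:ratio}
f\ \ge\ \frac{C\log^2\big(M/(\gamma\eta)\big)}{\gamma^{9}\,\eta}\,\sqrt\eps .
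\end{equation}
Consider the problem of distinguishing between the following cases:
\begin{itemize}
\item (Yes) Some set $S$ has $\vol(S)\in[\delta/2,\delta]$ and $\phi(S)\le\eps$.
\item (No) $\phi_G(\delta/M)\ge f$, and at least one of these two conditions holds:
\[
\textup{(N1)}\quad\phi_G(\delta)\ge\gamma\sqrt\eps,\qquad\qquad
\textup{(N2)}\quad\phi_G\big((1+\gamma)\delta\big)\ge(1+\gamma)\eps .
\]
\end{itemize}
This problem reduces in deterministic polynomial time to $SSE_{\delta'}(1-\eta,\eta)$, where $\delta'=\Theta(\gamma^6\eta^2\delta/M)$. The output is a power $G^t$ or a fixed Yes instance. In the No case it satisfies $\phi_{G^t}(\delta'/\eta)\ge1-\eta$.
\end{thm}

For fixed $\gamma$ and $\eta$, the ratio $M$ can be exponential in $(f/\sqrt\eps)^{1/2}$. For example, let $f$ be an absolute constant. Then it is enough that sets $\exp(\Theta(\eps^{-1/4}))$ times smaller than the planted set have expansion $f$, while the other sets of volume up to $(1+\gamma)\delta$ have expansion $(1+\gamma)\eps$. We do not remove the threshold $\sqrt\eps$ for the smallest sets, and we have not optimized the exponents in \eqref{eq:ratio}.

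The random walk bounds of \cite{RS14} already give expansion close to $1$ for sets far below the volume $\delta/M$. The difficulty is in the Yes case, where we need a non-expanding set that small, and there may be none. We show that if there is none, then the planted set can be found efficiently (Theorem~\ref{thm:findsplit}). The algorithm solves a sequence of semidefinite programs in which each vertex pays a price for being correlated with other vertices. A vertex's price doubles whenever its total correlation becomes small. At some stage, either many vertices of the planted set are correlated with very little volume, and the set can be cut into small pieces, or almost all of them can be identified from a constant-size sample. In the second case we must also bring the volume of the recovered set down to $\delta$ with no slack (Theorem~\ref{thm:correct}).

Several ingredients come from earlier work. The exchange argument that controls a semidefinite program on an unknown set comes from the crude SDPs and local relaxations of \cite{KMM11,MMV12}, which were designed for semi-random and planted instances. The result closest to our dichotomy is due to Arora, Ge and Sinop \cite{AGS13}. Building on \cite{GS11}, they find either a near-optimal sparsest cut or a set of size $O(n/r)$ whose sparsity is larger by a factor $O(\sqrt{\log n\log r})$. For amplification we need a statement about a set of small volume, with no loss depending on $n$ or $\delta$. We also use exhaustive sampling \cite{AKK99}, hashing by projections \cite{DIIM04} and cut improvement by flows \cite{AL08}. Lemma~\ref{lem:step} is a deterministic variant of the small-set algorithm of \cite{RST10}, and rounding under a cardinality constraint at cost $O(\sqrt\eps)$ was obtained for Minimum Bisection in \cite{RT12}. Finally, \cite{RST12} widens the range of set sizes in the hypothesis, but starts from expansion that is already close to $1$.

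\section{Preliminaries}

A graph has symmetric rational weights $w(x,y)\ge0$, with loops allowed, and degrees $d(x)=\sum_yw(x,y)>0$ that sum to $1$. Sums over pairs of vertices range over ordered pairs, so $\partial(S)=\sum_{x\in S,\,y\notin S}w(x,y)$. All parameters are rational constants, and the exponents of our polynomial running times may depend on them.

\paragraph{Lazy random walks.}
Let $A$ and $D$ be the weight and degree matrices, and let $P=\frac12(I+D^{-1}A)$. The graph $G^t$ has weight matrix $DP^t$ and the same degrees as $G$. We denote its weights by $w_t$ and its boundaries by $\partial_t$. The operator $P$ is self-adjoint for $\langle g,h\rangle=\sum_xd(x)g(x)h(x)$, and its spectrum lies in $[0,1]$. For a scalar or vector valued function $g$, define
\[
\cE_G(g)=\tfrac12\sum_{x,y}w(x,y)\|g(x)-g(y)\|^2 .
\]

\begin{fact}\label{fact:energy}
For every $g$ and every integer $t\ge1$, we have $\cE_{G^t}(g)\le\frac t2\,\cE_G(g)$.
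\end{fact}
\begin{proof}
In each coordinate, $\cE_{G^t}(g)=\langle g,(I-P^t)g\rangle$ and $\cE_G(g)=2\langle g,(I-P)g\rangle$. Now use $1-z^t\le t(1-z)$ for $z\in[0,1]$.
\end{proof}

The next fact is a form of the lower bound in \cite{RS14}; see also \cite{GMT06,ABS10}.

\begin{fact}\label{fact:walk}
If $\phi_G(\delta_1)\ge f$ with $f\in(0,1)$, and $t$ is even, then every nonempty set $S$ satisfies
\[
\phi_{G^t}(S)\ge1-e^{-tf^2/8}-2\vol(S)/\delta_1 .
\]
\end{fact}
\begin{proof}
Let $h\ge0$ have support of volume at most $\delta_1$. Integrating over the level sets of $h^2$ and applying Cauchy--Schwarz gives
\[
f\|h\|^2\le\tfrac12\sum_{x,y}w(x,y)\,|h(x)^2-h(y)^2|\le\sqrt{2\cE_G(h)}\,\|h\| ,
\]
so $\cE_G(h)\ge\frac{f^2}2\|h\|^2$. Put $\sigma=\vol(S)$, $g=P^i1_S$ and $h=\max(g-\sigma/\delta_1,0)$. Since $\sum_xd(x)g(x)=\sigma$, the support of $h$ has volume at most $\delta_1$, and $\|h\|^2\ge q_i:=\|g\|^2-2\sigma^2/\delta_1$. Also $\cE_G(h)\le\cE_G(g)$. Therefore
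\[
\|Pg\|^2\le\langle g,Pg\rangle=\|g\|^2-\tfrac12\cE_G(g)\le\|g\|^2-\tfrac{f^2}4q_i ,
\]
which says $q_{i+1}\le(1-f^2/4)q_i$. The claim follows from $q_0\le\sigma$ and $1-\phi_{G^t}(S)=\|P^{t/2}1_S\|^2/\sigma$.
\end{proof}

\paragraph{Vector solutions.}
Call a matrix $X$ indexed by the vertices \emph{feasible} if it is positive semidefinite, has unit diagonal, and has nonnegative entries. In the off-diagonal coordinates, the feasible region contains a ball of inverse polynomial radius around the matrix with all off-diagonal entries $1/2$. So for any constant $b>0$, the ellipsoid method finds in polynomial time a rational feasible matrix minimizing a given linear function up to additive error $b$. We call such a matrix \emph{$b$-optimal}.

We write $v_x$ for unit vectors with Gram matrix $X$. They can be computed exactly, with rational coordinates and polynomial dimension: take an $LDL^{T}$ factorization, and use binary expansion to write each diagonal entry as a sum of rational squares.

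\begin{fact}\label{fact:hash}
For every rational feasible $X$ and constant integer $k\ge1$, there is a distribution on partitions of the vertices whose support can be listed in polynomial time, and which satisfies, for all $x,y$,
\[
\Pr[x,y\text{ are in different parts}]\le8k\|v_x-v_y\|,\qquad
\Pr[x,y\text{ are in the same part}]\le2X_{xy}+2^{-k}.
\]
\end{fact}
\begin{proof}
Draw a $4$-wise independent uniform sign vector $\xi$ from a sample space of polynomial size, and draw $s$ uniformly from $[0,1)$. Give $x$ the label $\lfloor2\,\xi\cdot v_x+s\rfloor$. For fixed $\xi$, at most $|V|+1$ labelings occur as $s$ varies.

Let $Z=\xi\cdot(v_x-v_y)$ and $\ell=\|v_x-v_y\|$, so that $\E Z^2=\ell^2$ and $\E Z^4\le3\ell^4$. The labels of $x$ and $y$ differ with probability at most $2\E|Z|\le2\ell$. If $X_{xy}\le1/2$, then $\ell\ge1$. The Paley--Zygmund inequality then gives $|Z|\ge1/2$ with probability at least $3/16$, and in that event the labels differ.

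Partition the vertices according to $4k$ independent labels. The first bound is a union bound. The second is trivial when $X_{xy}>1/2$, and otherwise follows from $(13/16)^4<1/2$.
\end{proof}

\paragraph{Organization.}
Section~\ref{sec:findsplit} proves that a non-expanding set can be found or split. Section~\ref{sec:correct} turns an approximation of the set into a set of the right volume and expansion. Section~\ref{sec:amp} deduces Theorems~\ref{thm:main} and~\ref{thm:twoscale}. Appendix~\ref{app:walks} explains why the random walk alone is not enough.

\section{Finding or splitting a non-expanding set}\label{sec:findsplit}

This section proves the following dichotomy.

\begin{theorem}\label{thm:findsplit}
Fix $\eps,\delta,\kappa\in(0,1)$ and an integer $L\ge1$. Given $G$, one can compute in deterministic polynomial time a list of sets with the following property. For every $S$ with $\vol(S)\le\delta$ and $\partial(S)\le\eps\delta$, at least one of the following holds.
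\begin{enumerate}
\item[\textup{(a)}] Some set $T$ in the list has $\vol(T\sd S)\le27\kappa\delta$.
\item[\textup{(b)}] For every $t\ge1$, the set $S$ contains disjoint subsets of total volume at least $\kappa\delta/4$, each of volume at most $4\cdot2^{-L}\delta$ and expansion at most $96\sqrt{t\eps L^3/\kappa^3}$ in $G^t$.
\end{enumerate}
\end{theorem}

We describe the algorithm and then divide its analysis among Lemmas~\ref{lem:stage}, \ref{lem:find} and~\ref{lem:split}.

For a feasible $X$, let $\rho(x,A)=\sum_{y\in A}d(y)X_{xy}$ be the correlation of $x$ with the set $A$. Given prices $p(x)>0$, consider the objective
\[
\Phi_p(X)=\sum_{x,y}w(x,y)(1-X_{xy})+\sum_{x,y}p(x)\,d(x)d(y)X_{xy}.
\]
Let $\Phi_p^S(X)$ be the same expression with both sums restricted to $S\times S$. Let
\[
\Gamma_p^S(X)=\sum_{x\in S}p(x)d(x)\rho(x,\bar S)+\sum_{x\notin S}p(x)d(x)\rho(x,S)
\]
be the price paid for correlations across the cut. A near-optimal solution is near-optimal on every set with small boundary simultaneously.

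\begin{lemma}\label{lem:exchange}
Let $X$ be $b$-optimal for $\Phi_p$, and let $\partial(S)\le b$. Then every feasible $Y$ satisfies
\[
\Phi_p^S(X)+\Gamma_p^S(X)\le\Phi_p^S(Y)+3b .
\]
In particular, taking $Y=X$ gives $\Gamma^S_p(X)\le3b$.
\end{lemma}
\begin{proof}
Let $Z$ agree with $Y$ on $S\times S$, agree with $X$ on $\bar S\times\bar S$, and vanish elsewhere. Then $Z$ is feasible, and
\[
\Phi_p^S(X)+\Phi_p^{\bar S}(X)+\Gamma_p^S(X)\le\Phi_p(X)\le\Phi_p(Z)+b=\Phi_p^S(Y)+\Phi_p^{\bar S}(X)+2\partial(S)+b .\qedhere
\]
\end{proof}

\paragraph{The algorithm.}
Set
\[
b=\eps\delta,\qquad\lambda=\eps/\kappa,\qquad m=2^{-L}\delta,\qquad J=\lceil L/\kappa\rceil,\qquad r=\lceil64/(\kappa\delta m^2)\rceil .
\]
Each vertex carries a scale, initially $a_0(x)=\delta$. For $j=0,\dots,J-1$, do the following.
\begin{enumerate}
\item Let $p_j(x)=\lambda/a_j(x)$. Compute a $b$-optimal $X^j$ for $\Phi_{p_j}$, and let $\rho_j$ denote its correlations.
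\item For every sequence of vertices $y_1,\dots,y_s$ with $0\le s\le r$, add to the list the set
\[
\Big\{x:\ \tfrac1r\textstyle\sum_{i\le s}X^j_{xy_i}\ge a_j(x)/4\Big\}.
\]
\item Let $H_j=\{x:\ \rho_j(x,V)<a_j(x)/2\text{ and }a_j(x)>m\}$. Obtain $a_{j+1}$ from $a_j$ by halving the scales of the vertices in $H_j$.
\end{enumerate}
All scales stay in $[m,\delta]$, and the running time is polynomial. From now on, fix a set $S$ with $\vol(S)\le\delta$ and $\partial(S)\le b$.

\begin{lemma}\label{lem:stage}
There is a stage $j<J$ at which
\[
\vol(S\cap H_j)\le\kappa\delta\qquad\text{and}\qquad\sum_{x,y\in S}w(x,y)(1-X^j_{xy})\le8Lb/\kappa .
\]
\end{lemma}
\begin{proof}
No scale is halved more than $L$ times, so $\sum_{j<J}\vol(S\cap H_j)\le L\delta$. Hence the first inequality holds at some stage.

We prove the second at every stage by bounding $\Psi_j=\Phi^S_{p_j}(X^j)$. Lemma~\ref{lem:exchange} with $Y$ the all-ones matrix gives $\Psi_0\le\lambda\delta+3b$. For later stages, we compare with the previous solution. Doubling the prices on $H_j$ increases $\Phi^S(X^j)$ by
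\[
\sum_{x\in S\cap H_j}\frac{\lambda}{a_j(x)}\,d(x)\rho_j(x,S)\le\frac\lambda2\vol(S\cap H_j).
\]
So Lemma~\ref{lem:exchange} with $Y=X^j$ gives $\Psi_{j+1}\le\Psi_j+3b+\frac\lambda2\vol(S\cap H_j)$. Since $\lambda\delta=b/\kappa$ and $J\le2L/\kappa$, we conclude that
\[
\Psi_j\le\lambda\delta+3bJ+\tfrac12\lambda L\delta\le8Lb/\kappa\qquad\text{for all }j<J.\qedhere
\]
\end{proof}

Fix such a stage and drop the index $j$. Define
\[
R=\{x\in S:\ a(x)=m\text{ and }\rho(x,V)<m/2\}.
\]
By the definitions of $H$ and $R$,
\begin{equation}\label{eq:saturated}
\rho(x,V)\ge a(x)/2\qquad\text{for all }x\in S\setminus(H\cup R).
\end{equation}

\begin{lemma}\label{lem:find}
If $\vol(R)\le\kappa\delta$, then \textup{(a)} holds.
\end{lemma}
\begin{proof}
Draw $y_1,\dots,y_r$ independently from the distribution $d$, and put $\hat\rho(x)=\frac1r\sum_{i:\,y_i\in S}X_{xy_i}$. This has mean $\rho(x,S)$ and variance at most $1/r$. Call $x$ \emph{accurate} if $|\hat\rho(x)-\rho(x,S)|\le m/8$. By Chebyshev's inequality, each vertex is inaccurate with probability at most $64/(rm^2)\le\kappa\delta$. Fix a sample for which the inaccurate vertices have volume at most $\kappa\delta$. The set $T=\{x:\hat\rho(x)\ge a(x)/4\}$ is in the list, because the algorithm tries the subsequence of samples that lie in $S$.

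Let $x\in T\sd S$ be accurate and outside $(S\cap H)\cup R$. If $x\in T\setminus S$, then
\[
\rho(x,S)\ge a(x)/4-m/8\ge a(x)/8 .
\]
If $x\in S\setminus T$, then $\rho(x,S)\le3a(x)/8$, and \eqref{eq:saturated} gives $\rho(x,\bar S)\ge a(x)/8$. In both cases $x$ contributes at least $\lambda d(x)/8$ to $\Gamma^S_p(X)$, which is at most $3b$. These vertices therefore have volume at most $24b/\lambda=24\kappa\delta$. The inaccurate vertices, $S\cap H$ and $R$ each add at most $\kappa\delta$.
\end{proof}

\begin{lemma}\label{lem:split}
If $\vol(R)>\kappa\delta$, then \textup{(b)} holds.
\end{lemma}
\begin{proof}
Draw a partition from Fact~\ref{fact:hash} with $k=L$, and call the nonempty intersections of its parts with $S$ \emph{pieces}. A piece is \emph{small} if its volume is at most $4m$. For $x\in R$, the piece containing $x$ has expected volume at most $2\rho(x,V)+2^{-L}\delta\le2m$, so it is small with probability at least $1/2$. Thus the expected total volume of the small pieces is at least $\kappa\delta/2$.

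To bound the boundaries, let $F(x)=v_x$ for $x\in S$ and $F(x)=0$ otherwise. By Lemma~\ref{lem:stage},
\[
\cE_G(F)=\sum_{x,y\in S}w(x,y)(1-X_{xy})+\partial(S)\le9L\eps\delta/\kappa .
\]
For $x\in S$ and any $y$, the probability that $y$ lies outside the piece of $x$ is at most $8L\|F(x)-F(y)\|$. This is Fact~\ref{fact:hash} when $y\in S$, and it is trivial when $y\notin S$. By Cauchy--Schwarz and Fact~\ref{fact:energy},
\[
\E\sum_{\text{pieces }Q}\partial_t(Q)\le8L\sum_{x\in S,\,y\in V}w_t(x,y)\|F(x)-F(y)\|
\le8L\sqrt{\delta\cdot2\cE_{G^t}(F)}\le24\,\delta\sqrt{t\eps L^3/\kappa}.
\]
With $\beta=96\sqrt{t\eps L^3/\kappa^3}$, the last quantity equals $\beta\kappa\delta/4$. So for some partition,
\[
\sum_{\text{small pieces }Q}\Big(\vol(Q)-\frac{\partial_t(Q)}{\beta}\Big)\ge\frac{\kappa\delta}{4}.
\]
The small pieces whose terms are positive satisfy (b).
\end{proof}

Lemmas~\ref{lem:find} and~\ref{lem:split} together prove Theorem~\ref{thm:findsplit}.

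\section{Correcting the volume}\label{sec:correct}

A set $T$ close to $S$ may have a much larger boundary than $S$, and its volume may exceed $\delta$. Discarding arbitrary vertices to repair the volume could cost far more than $\sqrt\eps$ in expansion. The following theorem addresses both problems.

\begin{theorem}\label{thm:correct}
There is an absolute constant $C_1$ such that the following holds for all fixed $\delta\in(0,1)$, $0<\eps\le10^{-2}$ and $0<\tau\le10^{-5}$. Given $G$ and a set $T$, one can compute a list of sets in deterministic polynomial time. If some $S$ has $\vol(S)\in[\delta/2,\delta]$, $\phi(S)\le\eps$ and $\vol(T\sd S)\le27\tau^2\delta$, then the list contains nonempty sets $T'$ and $T''$ with
\begin{align*}
\vol(T')&\le(1+2\tau)\delta,&\phi(T')&<(1+60\tau)\eps,\\
\vol(T'')&\le\delta,&\phi(T'')&\le16\eps+C_1\tau^{1/3}\sqrt\eps .
\end{align*}
\end{theorem}

We obtain $T'$ from a minimum cut, and $T''$ by repeatedly removing a small set from $T'$. The next lemma performs one removal. Again let $b=\eps\delta$, and for $W\subseteq B$ write $\partial_B(W)=\sum_{x\in W,\,y\in B\setminus W}w(x,y)$.

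\begin{lemma}\label{lem:step}
Let $u=2^{-\ell}\delta\ge b$ for an integer $\ell\ge0$. Given a set $B$, one can compute in deterministic polynomial time a list of subsets of $B$ with the following property. Suppose that $\vol(B)\le2\delta$, and that some $U\subseteq B$ has $u/2<\vol(U)\le u$ and $\partial_B(U)\le b$. Then the list contains a set $W$ with
\[
u/8\le\vol(W)\le37u,\qquad\partial_B(W)\le7400\,(\ell+1)\sqrt{bu}.
\]
\end{lemma}
\begin{proof}
Work on the vertex set $B$, with the edges inside $B$ and the original values $d(x)$. The proof of Lemma~\ref{lem:exchange} applies unchanged, with $\partial_B$ in place of $\partial$. Compute a $b$-optimal $X$ for the constant price $p=b/u^2$. Comparison with the all-ones matrix gives $\Phi^U_p(X)+\Gamma^U_p(X)\le4b$, and hence
\begin{equation}\label{eq:local}
\sum_{x,y\in U}w(x,y)\|v_x-v_y\|^2\le8b,\qquad\sum_{x\in U}d(x)\rho(x,B)\le4u^2 .
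\end{equation}
Draw a partition of $B$ from Fact~\ref{fact:hash} with $k=\ell+1$, and let $Q(x)$ be the part containing $x$. Then
\[
\sum_{x\in U}d(x)\,\E\vol(Q(x))\le8u^2+u\cdot2^{-k}\vol(B)\le9u^2 .
\]
Call a part \emph{small} if its volume is at most $36u$. By Markov's inequality, the expected volume of the vertices of $U$ outside small parts is at most $u/4$. So the expected volume of those inside small parts is at least $u/4$. By \eqref{eq:local}, Cauchy--Schwarz and $b\le u$,
\[
\E\sum_Q\partial_B(U\cap Q)\le b+8k\sqrt{8bu}\le24k\sqrt{bu}.
\]
Fix a rational $\alpha$ between $192k\sqrt{b/u}$ and $200k\sqrt{b/u}$. Some partition in the support then satisfies
\begin{equation}\label{eq:profit}
\sum_{Q\text{ small}}\Big(\vol(U\cap Q)-\frac{\partial_B(U\cap Q)}{\alpha}\Big)\ge\frac u8 .
\end{equation}

The algorithm tries every partition in the support. For each small part $Q$, it computes a set $W_Q\subseteq Q$ minimizing $\partial_B(W_Q)+\alpha\vol(Q\setminus W_Q)$. This is a minimum $s$--$t$ cut problem. It then takes the union $W$ of these sets, adding them one at a time and stopping once the volume reaches $u/8$, and puts $W$ in the list.

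Comparing $W_Q$ with the empty set gives $\partial_B(W_Q)\le\alpha\vol(W_Q)$. Comparing it with $U\cap Q$ shows that $\sum_Q\vol(W_Q)\ge u/8$ for the partition in \eqref{eq:profit}. For that partition, $u/8\le\vol(W)\le37u$ and $\partial_B(W)\le37\alpha u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
Let $T'$ minimize $\partial(T')+\frac\eps\tau\vol(T'\sd T)$, which is again a minimum cut problem. Comparison with $S$ gives
\[
\partial(T')+\frac\eps\tau\vol(T'\sd T)\le\eps\big(\vol(S)+27\tau\delta\big).
\]
It follows that $\vol(T'\sd S)\le\tau\delta+54\tau^2\delta\le2\tau\delta$ and $\partial(T')\le2b$. Since $\vol(S)\ge\delta/2$, we also have
\[
\phi(T')\le\eps\,\frac{1+54\tau}{1-4\tau}<(1+60\tau)\eps .
\]

We first construct $T''$ using knowledge of $S$. Start with $B_0=T'$. Given $B_i$, let $U_i=B_i\setminus S$, and let $e_i=\vol(B_i)-\delta$ be the excess volume. Observe that
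\[
e_i\le\vol(U_i)\le2\tau\delta,\qquad\partial_{B_i}(U_i)\le\partial(S)\le b .
\]
As long as $e_i>0$ and $\vol(U_i)>b$, choose $u_i=2^{-\ell_i}\delta$ with $u_i/2<\vol(U_i)\le u_i$. Take the set $W_i$ promised by Lemma~\ref{lem:step}, and let $B_{i+1}=B_i\setminus W_i$. Then
\[
e_{i+1}\le e_i-u_i/8,\qquad\partial(B_{i+1})\le\partial(B_i)+7400\,(\ell_i+1)\sqrt{bu_i}.
\]
Because $e_i\le u_i$, any one value of $u_i$ is used in at most eight rounds. These values lie in $(b,4\tau\delta]$, so there are at most $8\log_2(1/\eps)$ rounds and $\sum_iu_i\le64\tau\delta$. The volume removed is at most $37\cdot64\,\tau\delta$, and the boundary grows by at most
\[
8\cdot7400\,\delta\sqrt\eps\sum_{\ell:\ 2^{-\ell}\le4\tau}(\ell+1)2^{-\ell/2}=O\big(\tau^{1/3}\sqrt\eps\,\delta\big).
\]

If the process stops with $e_i>0$, then $e_i\le\vol(U_i)\le b$. The vertices of $B_i$ of degree at most $b$ include all of $U_i$, so their total volume is at least $e_i$. Delete such vertices in any fixed order until the volume is at most $\delta$. This removes volume at most $2b$ and adds at most $2b$ to the boundary. The final set $T''$ satisfies
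\[
\delta\ge\vol(T'')\ge\big(\tfrac12-2370\tau-2\eps\big)\delta\ge\delta/4,\qquad
\partial(T'')\le4b+O\big(\tau^{1/3}\sqrt\eps\,\delta\big),
\]
which gives the stated bound on its expansion.

The set $S$ was used only to decide when to stop and to choose $u_i$ and $W_i$. There are constantly many rounds, with polynomially many options in each. The algorithm tries all of them, and lists $T'$ together with every resulting set.
\end{proof}

\section{Gap Amplification}\label{sec:amp}

We now combine the two algorithms with the random walk.

\begin{restated}
Assume \eqref{eq:ratio}. There is a deterministic polynomial-time map from graphs $G$ to graphs $G'$, and a value $\delta'=\Theta(\gamma^6\eta^2\delta/M)$, such that:
\begin{itemize}
\item If $G$ has a set of volume in $[\delta/2,\delta]$ and expansion at most $\eps$, then $G'$ has a set of volume in $[\delta'/2,\delta']$ and expansion at most $\eta$.
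\item If $\phi_G(\delta/M)\ge f$ and \textup{(N1)} or \textup{(N2)} holds, then $\phi_{G'}(\delta'/\eta)\ge1-\eta$.
\end{itemize}
The graph $G'$ is a power $G^t$ or a fixed Yes instance.
\end{restated}

\begin{proof}
Fix a rational absolute constant $0<c\le10^{-5}$ with $C_1c^{1/3}\le1/2$, and set
\[
\tau=c\gamma^3,\qquad\kappa=\tau^2,\qquad\delta'=\frac{\kappa\eta^2\delta}{4M},\qquad
L=\Big\lceil\log_2\frac{8\delta}{\delta'}\Big\rceil,\qquad t=2\Big\lceil\frac{4\ln(2/\eta)}{f^2}\Big\rceil .
\]
Both $L$ and $tf^2$ are $O(\log(M/(\gamma\eta)))$, and $\kappa^{3/2}=c^3\gamma^9$. So if $C$ is large enough, \eqref{eq:ratio} and $f<1$ imply
\begin{equation}\label{eq:params}
96\sqrt{t\eps L^3/\kappa^3}<\eta,\qquad16\eps<\tfrac12\gamma\sqrt\eps,\qquad\eps\le10^{-2}.
\end{equation}

The reduction computes the list of Theorem~\ref{thm:findsplit} and applies Theorem~\ref{thm:correct} to each member. It checks whether the resulting sets include both a witness that (N1) fails and a witness that (N2) fails. If they do, it outputs the graph consisting of two loops of weights $\delta'$ and $1-\delta'$, which is a Yes instance. Otherwise it outputs $G^t$.

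\paragraph{Completeness.}
Let $S$ have volume in $[\delta/2,\delta]$ and expansion at most $\eps$. Suppose first that alternative (a) of Theorem~\ref{thm:findsplit} holds for $S$. Then Theorem~\ref{thm:correct} produces the sets $T'$ and $T''$. Since $60\tau\le\gamma$, the set $T'$ violates (N2). By \eqref{eq:params} and the choice of $c$, we have $\phi(T'')<\gamma\sqrt\eps$, so $T''$ violates (N1). The reduction therefore outputs the fixed Yes instance.

Suppose instead that (b) holds. Then there are disjoint sets of total volume at least $\kappa\delta/4\ge\delta'/2$, each with volume at most $4\cdot2^{-L}\delta\le\delta'/2$ and expansion less than $\eta$ in $G^t$. Take their union one set at a time, stopping when the volume reaches $\delta'/2$. Boundaries are subadditive, so this union has volume in $[\delta'/2,\delta']$ and expansion less than $\eta$ in $G^t$. Both possible outputs are therefore Yes instances.

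\paragraph{Soundness.}
If (N1) or (N2) holds, then one of the two witnesses does not exist, and the output is $G^t$. Fact~\ref{fact:walk} with $\delta_1=\delta/M$ gives
\[
\phi_{G^t}(\delta'/\eta)\ge1-e^{-tf^2/8}-\frac{2M\delta'}{\eta\delta}\ge1-\frac\eta2-\frac{\kappa\eta}2\ge1-\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\eta$, take $M=1$ and $\gamma=1/4$. Choose a small $\eps$ for which $f(\eps)$ satisfies \eqref{eq:ratio}, and a $\delta$ for which $SSE_\delta(1-\eps,1-f(\eps))$ is NP-hard. Its No instances satisfy $\phi_G(\delta)\ge f(\eps)\ge\gamma\sqrt\eps$, so they are No instances in Theorem~\ref{thm:twoscale}. Hence $SSE_{\delta'}(1-\eta,\eta)$ is NP-hard.
\end{proof}

The proof also yields an approximation algorithm. Assume \eqref{eq:ratio}, and let $G$ be a Yes instance with $\phi_G(\delta/M)\ge f$. The soundness calculation rules out alternative (b). So the reduction finds a set of volume at most $(1+\gamma)\delta$ and expansion less than $(1+\gamma)\eps$.

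\appendix

\section{Discussion of Random Walks without Preprocessing}\label{app:walks}

We show that the map $G\mapsto G^t$ cannot prove Theorem~\ref{thm:main}, whatever the length of the walk and the new volume bound.

Let $K_q$ be the regular graph on $n$ vertices consisting of $q$ disjoint complete graphs of equal size, with loops. Its transition matrix $\Pi$ is a projection, so $P^t=2^{-t}I+(1-2^{-t})\Pi$. Among sets of volume at most $\sigma$, the expansion is minimized by taking as much as possible of a single component. So whenever $\sigma$ is a positive multiple of $1/n$,
\[
\phi_{K_q^t}(\sigma)=(1-2^{-t})\max(1-q\sigma,0).
\]
Take $\delta=1/q$ and $q'=\lfloor(1-f)q\rfloor\ge1$, with $n$ divisible by $qq'$. Then $K_q$ is a Yes instance of $SSE_\delta(1-\eps,1-f)$ for every $\eps$. The graph $K_{q'}$ is a No instance, because $\phi_{K_{q'}}(\delta)=1-q'/q\ge f$. Yet for all $t$ and $\sigma$,
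\[
0\le\phi_{K_{q'}^t}(\sigma)-\phi_{K_q^t}(\sigma)\le1-q'/q\le f+\delta .
\]
The gap thus never exceeds $f+\delta$. Our reduction handles this pair before taking the walk, by finding a component of $K_q$.

\end{document}
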